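\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Real}{Re}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

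\begin{document}

\title{Bounded domains with a complete K\"ahler Carath\'eodory metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct, in every dimension at least two, a contractible bounded pseudoconvex domain which is not biholomorphic to the ball and whose Carath\'eodory metric is a complete real analytic K\"ahler metric. As a consequence, the known characterizations of the ball by the K\"ahler property of this metric, for convex and for strongly pseudoconvex domains, do not extend to complete domains.
\end{abstract}

\maketitle

\section{Introduction}

Recall that the Carath\'eodory metric of a bounded domain $\Omega \subset \Cb^n$ is given by
$$
c_\Omega(z;v) = \sup\left\{ \abs{dg_z(v)} : g \text{ is a holomorphic map of } \Omega \text{ into the unit disk} \right\}.
$$
On the unit ball this is the complex hyperbolic metric. In general it is only a Finsler metric, and there are several theorems which say that, under some additional hypothesis, it can be K\"ahler only on the ball. In this paper we show that such a hypothesis is really needed, even when the metric is complete and the domain has no topology.

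Let $B_r \subset \Cb^n$ be the open Euclidean ball of radius $r$ about the origin.

\begin{theorem}\label{thm:main}
Suppose that $n \geq 2$ and $0 < \rho < 1$. There exists a pseudoconvex Runge domain $\Omega$ with $B_\rho \subset \Omega \subset B_1$ such that:
\begin{enumerate}
\item $\Omega$ is diffeomorphic to $\Rb^{2n}$,
\item $c_\Omega$ is a complete real analytic K\"ahler metric,
\item $c_\Omega$ is not Einstein, and so does not have constant holomorphic sectional curvature.
\end{enumerate}
In particular, $\Omega$ is not biholomorphic to the ball or to any quotient of the ball.
\end{theorem}

By the Riemann mapping theorem there is no such domain when $n=1$. In that dimension the K\"ahler condition also carries no information, since the Carath\'eodory metric of every bounded planar domain is a real analytic conformal metric~\cite{Su1973}.

The study of domains where $c_\Omega$ is K\"ahler goes back to Wong~\cite{W1977}, who proved that a simply connected complete hyperbolic manifold is a ball if its Carath\'eodory and Kobayashi metrics are equal and K\"ahler. Stanton~\cite{St1983} showed that for a complete hyperbolic manifold it is enough that one of the two metrics is smooth and Hermitian and that they agree on a single tangent space. Together with Lempert's theorem~\cite{L1981}, this settles the case of bounded convex domains. More recently, Dong, Wang, and Wong took up the problem of deciding when the Carath\'eodory metric of a bounded domain is K\"ahler, and solved it in the strongly pseudoconvex case.

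\begin{theorem}\cite{DWW2024}\label{thm:DWW}
Let $n \geq 2$ and let $\Omega \subset \Cb^n$ be bounded and strongly pseudoconvex, with boundary of class $\Cc^2$. If $c_\Omega$ is K\"ahler near $\partial \Omega$, then $\Omega$ is biholomorphic to the ball.
\end{theorem}

Related rigidity results for K\"ahler--Berwald metrics are due to Ge and Zhou~\cite{GeZ2026}. The Carath\'eodory metric of a bounded convex or strongly pseudoconvex domain is complete, so these results leave open the following intrinsic form of the problem.

\begin{question}
If $n \geq 2$ and the Carath\'eodory metric of a bounded domain $\Omega \subset \Cb^n$ is a complete K\"ahler metric, is $\Omega$ biholomorphic to the ball?
\end{question}

Theorem~\ref{thm:main} gives a negative answer in every dimension. Our domains are complete hyperbolic, since the Kobayashi metric dominates $c_\Omega$. So the theorem also shows that the agreement of the two metrics at a point cannot be removed from Stanton's theorem, even for contractible bounded domains.

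\begin{remark}
We do not decide whether a bounded domain other than the ball can have a complete Carath\'eodory metric which is proportional to its Bergman or K\"ahler--Einstein metric.
\end{remark}

\subsection{An approximation theorem}
The metrics in Theorem~\ref{thm:main} are induced by holomorphic immersions into infinite dimensional complex hyperbolic space, and there is a great deal of freedom in choosing the immersion. Let $\Bb^N$ be the unit ball of $\Cb^N$, let $\Bb^\infty$ be the unit ball of $\ell^2$, and view $\Cb^N$ as the span of the first $N$ basis vectors of $\ell^2$. On each of these balls we write
$$
\beta(w;X)^2 = \frac{\norm{X}^2}{1-\norm{w}^2} + \frac{\abs{\langle X,w\rangle}^2}{(1-\norm{w}^2)^2}.
$$
For a holomorphic map $F$ into one of them, put $F^*\beta(z;v) = \beta(F(z);dF_z(v))$.

\begin{theorem}\label{thm:approx}
Suppose that $n \geq 2$, $K \subset \Bb^n$ is a non-empty compact polynomially convex set, and $F_0$ is a holomorphic map from a neighborhood of $K$ to $\Bb^N$ with
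$$
F_0^*\beta(z;v) > \beta(z;v) \quad \text{for all } z \in K \text{ and } v \neq 0.
$$
Then for every $\varepsilon > 0$ there exist a pseudoconvex Runge domain $\Omega$ and a holomorphic immersion $F : \Omega \rightarrow \Bb^\infty$ such that:
\begin{enumerate}
\item $K \subset \Omega \subset \Bb^n$ and $\Omega$ is diffeomorphic to $\Rb^{2n}$,
\item $\norm{F-F_0} < \varepsilon$ on $K$,
\item $c_\Omega = F^*\beta$, and this is a complete real analytic K\"ahler metric.
\end{enumerate}
\end{theorem}

The inequality in the hypothesis is natural, since $c_\Omega \geq \beta$ for every subdomain of $\Bb^n$.

\subsection{Ideas in the proofs}
Any holomorphic map $F : \Omega \rightarrow \Bb^\infty$ satisfies $c_\Omega \geq F^*\beta$. To get equality we have to prevent $\Omega$ from carrying too many other bounded holomorphic functions. There are well known examples where all such functions extend to a larger space. Sibony~\cite{Si1975} found pseudoconvex domains with this property, and L\'arusson~\cite{La2000} found submanifolds of the ball whose bounded holomorphic functions extend holomorphically to the ball. For a bounded domain one also has to account for the coordinate functions. So we arrange that every bounded holomorphic function is approximated by functions of the form $G(z,F_j(z))$, where $F_j \rightarrow F$ and $G$ is holomorphic, with the same bound, on a product of two balls. This gives
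$$
c_\Omega = \max\{\beta, F^*\beta\}.
$$
At the same time we keep $F$ expanding, so that the maximum is always the second term.

The domain and the map are built together by induction. In the main step we cover the product of balls by a fine web of affine graphs over the first factor. Each graph is represented in $\Cb^n$ by a spherical cap around the part of the domain already constructed, and Hartogs extension turns a function near the cap into a function on the graph. The caps are joined by thin strips which record where the graphs meet. Finally, each cap is replaced by a fine grid of complex disks. A bounded function on the grid is close to one defined near the cap, but the grid is polynomially convex, and this allows $F$ to be continued over it. The use of disjoint shells and thin connections to encode a space lying over $\Cb^n$ is in the spirit of the work of Forn{\ae}ss and Zame~\cite{FZ1983} on envelopes of holomorphy.

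The other two steps adapt known methods. We remove the topology by attaching totally real handles, as in~\cite{E1990,FS2007}, and we obtain completeness by adding coordinates to $F$, as in the construction of proper maps into balls~\cite{Lo1985}.

\section{Preliminaries}

The following conventions are used below.
\begin{itemize}
\item We always assume that $n \geq 2$. The unit disk is denoted by $\Db$ and the standard basis vectors by $e_1, e_2, \dots$.
\item A \emph{line} is a complex affine line.
\item A strict inequality between two metrics on a set means strict inequality on all non-zero vectors at all points of the set.
\end{itemize}
We use the Oka--Weil theorem and Cartan's Theorem B freely. We also use that a compact set $K$ is polynomially convex exactly when, for each neighborhood $U$ of $K$, there is a smooth strictly plurisubharmonic exhaustion of $\Cb^n$ which is negative on $K$ and positive off $U$. Closed sublevel sets of such exhaustions are polynomially convex. See~\cite{H1990} for these facts.

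\subsection{The metric of the ball}
The metric $\beta$ is both the Carath\'eodory and the Kobayashi metric of $\Bb^N$, see~\cite{JP2013}. It is K\"ahler with potential $-\log(1-\norm{w}^2)$. Coordinate projections do not increase it, and $\beta(w;X) \geq \norm{X}$. Hence, if $F=(F_1,F_2)$ takes values in $\Bb^{N_1+N_2}$, then
\begin{equation}\label{eqn:components}
F^*\beta(z;v) \geq \max\left\{ F_1^*\beta(z;v), \norm{d(F_2)_z(v)} \right\}.
\end{equation}
If $W \subset \Cb^N$ is a ball and $G$ is holomorphic on $B_r \times W$ with $\abs{G} \leq 1$, then
\begin{equation}\label{eqn:product}
\abs{dG_{(z,w)}(v,X)} \leq \max\left\{ c_{B_r}(z;v), c_W(w;X) \right\}.
\end{equation}
This follows by applying the Schwarz lemma along a disk whose two components are rescaled extremal disks of the factors.

\subsection{Extension from a spherical cap}
We need the following classical form of the Hartogs phenomenon.

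\begin{lemma}\label{lem:hartogs}
Suppose that $0 < b < \rho$, and let
$$
\Sigma = \{ \norm{z} = \rho,\ \Real z_1 \leq b\}, \qquad D = \{ \norm{z} < \rho,\ \Real z_1 < b\}.
$$
If $u$ is holomorphic near $\Sigma$ and $\abs{u} \leq 1$, then there is $G \in \Oc(D)$ with $\abs{G} \leq 1$ which agrees with $u$ near each point of $\Sigma \cap \{\Real z_1 < b\}$.
\end{lemma}

\begin{proof}
Write $z=(z',z_n)$. For $z'$ in the convex set $\{\norm{z'} < \rho,\ \Real z_1 < b\}$, expand $u(z',\cdot)$ in a Laurent series near the circle $\abs{z_n}^2 = \rho^2-\norm{z'}^2$. The coefficients are holomorphic in $z'$. When $z'$ is close to $-\rho e_1$, the whole disk bounded by this circle lies in the domain of $u$. So the coefficients of negative index vanish identically and the series defines $G$ on $D$. The bound follows from the maximum principle on each disk.
\end{proof}

\subsection{Approximation on unions of lines}
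The next lemma is a standard consequence of Theorem B (compare~\cite{F1999}). We include the argument since the precise statement matters. A function on a union of lines is called holomorphic if it is locally the restriction of a holomorphic function on $\Cb^n$.

\begin{lemma}\label{lem:lines}
Suppose that $K \subset \Cb^n$ is compact and polynomially convex, $\Lc$ is a finite union of lines, and $C \subset \Lc$ is a compact set containing $K \cap \Lc$. Assume that $\ell \setminus C$ is connected for every line $\ell \subset \Lc$. Then:
\begin{enumerate}
\item If $f$ is holomorphic near $K$, $\varphi$ is holomorphic near $C$ in $\Lc$, and $f=\varphi$ near $K \cap \Lc$ in $\Lc$, then some sequence of polynomials converges uniformly to $f$ on a neighborhood of $K$ and uniformly to $\varphi$ on $C$.
\item $K \cup C$ is polynomially convex.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $C$ is polynomially convex. Its hull lies in $\Lc$. Suppose that $y \in \Lc \setminus C$ lies on only one line $\ell \subset \Lc$. Choose a polynomial $q$ which vanishes on the other lines and has $q(y)=1$. By Runge's theorem there is a polynomial $p$ with $p(y)=1$ and $\abs{p} < 1$ on $C \cap \ell$. For large $k$ the polynomial $qp^k$ separates $y$ from $C$. So the hull is the union of $C$ and a finite set. The function equal to $0$ near $C$ and to $1$ near the remaining points is a uniform limit of polynomials on the hull, and hence there are no remaining points.

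To prove (1), extend $\varphi$ to a Stein neighborhood of $C$ in $\Cb^n$ and choose polynomials $p_k$ converging to $\varphi$ uniformly on a neighborhood of $C$ in $\Lc$. Let $U$ be a Stein neighborhood of $K$, so small that $f \in \Oc(U)$ and $p_k \rightarrow f$ uniformly on $U \cap \Lc$. The restriction map $\Oc(U) \rightarrow \Oc(U \cap \Lc)$ is a surjection of Fr\'echet spaces, hence open. So there are $u_k \in \Oc(U)$ with $u_k \rightarrow 0$ and $u_k = f-p_k$ on $U \cap \Lc$. If $q_1,\dots,q_s$ are polynomials generating the ideal of $\Lc$, then
$$
f - p_k - u_k = \sum_{j=1}^s a_{k,j}q_j
$$
for some $a_{k,j} \in \Oc(U)$. Approximate $a_{k,j}$ closely enough by polynomials $\tilde a_{k,j}$ on a fixed polynomially convex compact neighborhood of $K$ in $U$. Then $p_k + \sum_j \tilde a_{k,j}q_j$ is the desired sequence.

For (2), fix $y \notin K \cup C$. Apply (1) to the sets $K \cup \{y\}$ and $C \cup (\{y\} \cap \Lc)$, and to the function equal to $1$ near $y$ and to $0$ near $K \cup C$.
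\end{proof}

\subsection{Totally real disks}
Here we record two results about totally real handles. By a \emph{totally real disk} we mean a smoothly embedded closed ball of real dimension between $0$ and $n$ which is totally real. The first result is a version of the H\"ormander--Wermer approximation theorem~\cite{HW1968}. In this form it follows from~\cite[Theorem 3.2]{F2004} and the Oka--Weil theorem.

\begin{theorem}\label{thm:HW}
Suppose that $K$ is compact, $\Delta$ is a totally real disk with $\Delta \cap K = \partial \Delta$, and both $K$ and $K \cup \Delta$ are polynomially convex. Let $f$ be smooth near $K \cup \Delta$ and holomorphic near $K$, with $\bar\partial f$ vanishing to infinite order along $\Delta$. Then there are polynomials which converge to $f$, together with all first order partial derivatives, uniformly on $K \cup \Delta$.
\end{theorem}

The second is the theorem of Eliashberg~\cite{E1990} on surrounding a stable disk by a strongly pseudoconvex level set, see~\cite[Chapter 8, in particular Theorem 8.5]{CE2012}. We have composed the function constructed there with a convex increasing function to make it strictly plurisubharmonic.

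\begin{theorem}\label{thm:CE}
Suppose that $\phi$ is a smooth strictly plurisubharmonic exhaustion of $\Cb^n$, $a<b$ are regular values, and $\{a \leq \phi \leq b\}$ contains exactly one critical point, which is non-degenerate. Then there is a totally real disk $\Delta \subset \{\phi < b\}$ with $\Delta \cap \{\phi \leq a\} = \partial \Delta$ and the following property. For every neighborhood $U \subset \{\phi < b\}$ of $\{\phi \leq a\} \cup \Delta$, there exist a smooth strictly plurisubharmonic exhaustion $\psi$ and $a' \in \Rb$ such that:
\begin{enumerate}
\item $\{\phi \leq a\} \cup \Delta \subset \{\psi < a'\}$ and $\{\psi \leq a'\} \subset U$,
\item $\psi$ has no critical points in $\{\psi \geq a'\} \cap \{\phi \leq b\}$,
\item on $\{\phi \geq b\}$, the function $\psi$ is the composition of $\phi$ and a function with positive derivative.
\end{enumerate}
\end{theorem}

Notice that $\{\phi \leq a\} \cup \Delta$ is polynomially convex by (1).

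\section{Admissible pairs}

In this section we introduce the finite stages of the construction and prove the two easier ways of enlarging them.

\begin{definition}
An \emph{admissible pair} $(K,F)$ consists of a non-empty compact polynomially convex set $K \subset \Bb^n$ and a polynomial map $F : \Cb^n \rightarrow \Cb^N$, for some $N$, such that
\begin{equation}\label{eqn:admissible}
\norm{F} < 1 \quad \text{and} \quad F^*\beta > \beta
\end{equation}
on $K$. An \emph{$\varepsilon$-extension} of $(K,F)$ is an admissible pair $(K',F')$ with $K \subset \Int K'$ and $\norm{F'-F} < \varepsilon$ on $K$. Here $F'$ may have more components than $F$, and the norm is taken in $\ell^2$.
\end{definition}

\begin{observation}\label{obs:open}
By compactness, Equation~\eqref{eqn:admissible} persists on a neighborhood of $K$, and also under small perturbations of $F$ and $dF$ on $K$. In particular, $(K',F)$ is admissible for every sufficiently small polynomially convex compact neighborhood $K'$ of $K$.
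\end{observation}

\begin{lemma}\label{lem:handle}
Suppose that $(K,F)$ is admissible, $\Delta \subset \Bb^n$ is a totally real disk with $\Delta \cap K = \partial\Delta$, and $K \cup \Delta$ is polynomially convex. For every $\varepsilon > 0$ there is an admissible pair $(K \cup \Delta, F')$ with $\norm{F'-F} < \varepsilon$ on $K$.
\end{lemma}

\begin{proof}
Choose open sets $K \subset U \Subset U_0 \subset \Bb^n$ such that Equation~\eqref{eqn:admissible} holds on $U_0$. Let $\chi,\theta : \Cb^n \rightarrow [0,1]$ be smooth functions where $\chi$ has compact support in $U_0$, $\chi=1$ near $\overline{U}$, $\theta=0$ near $K$, and $\theta=1$ near $\Cb^n \setminus U$. With $x_1,\dots,x_{2n}$ the real coordinates on $\Cb^n$, define
$$
u = \left( \chi F,\ \eta\,\theta\, e^{ikx_1}, \dots, \eta\,\theta\, e^{ikx_{2n}} \right).
$$
Fix $\eta > 0$ so small that $\sup \norm{\chi F}^2 + 2n\eta^2 < 1$. The number $k$ is chosen below.

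Since $\Delta$ is contractible, its complex normal bundle is trivial. So $\Delta$ lies in a totally real submanifold $M$ of real dimension $n$. Extend $u|_M$ to a smooth map $f=(f_1,f_2)$, split in the same way as $u$, with $\bar\partial f$ vanishing to infinite order along $M$. Where $u$ is holomorphic, $f-u$ vanishes to infinite order along $M$. So after using a cutoff function we can assume that $f$ is defined near $K \cup \Delta$ and equals $(F,0)$ near $K$.

At points of $K \cup (\Delta \cap \overline{U})$ the maps $f_1$ and $F$ have the same value and derivative. At a point $z \in \Delta \setminus U$, write $v \in \Cb^n$ as $v_1+iv_2$ with $v_1,v_2 \in T_zM$. Then
$$
\norm{d(f_2)_z(v)}^2 = \eta^2k^2 \sum_{j=1}^{2n} \abs{dx_j(v_1)+i\,dx_j(v_2)}^2 \geq \frac{1}{2}\eta^2k^2\norm{v}^2.
$$
So by Equation~\eqref{eqn:components}, if $k$ is large then $f$ satisfies Equation~\eqref{eqn:admissible} on $K \cup \Delta$. Now let $F'$ be a close approximation of $f$ given by Theorem~\ref{thm:HW}.
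\end{proof}

\begin{proposition}\label{prop:ball}
For any $\varepsilon > 0$ and $s<1$, every admissible pair $(K,F)$ has an $\varepsilon$-extension $(K',F')$ where $K'$ is a smoothly embedded closed $2n$-dimensional ball and $\max_{K'} \norm{z} > s$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:handle}, with $\Delta$ a point close to the unit sphere, we can assume that $\max_K\norm{z} > s$. Choose a neighborhood $U$ of $K$ on which Equation~\eqref{eqn:admissible} holds, and $\rho_0 < \rho < 1$ with $\overline{U} \subset B_{\rho_0}$. Start with a smooth strictly plurisubharmonic function which is negative on $K$ and positive off $U$. On $B_\rho$ take its regularized maximum with $A(\norm{z}^2-\rho_0^2)$, where $A$ is large, and use the latter function outside $B_\rho$. After a small perturbation inside $B_\rho$, we obtain a strictly plurisubharmonic exhaustion $\phi$ and regular values $a<c$ such that:
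\begin{itemize}
\item $K \subset \{\phi < a\}$ and $(\{\phi \leq a\},F)$ is admissible,
\item $\{\phi \leq c\} = \overline{B}_\rho$,
\item the critical points in $\{a \leq \phi \leq c\}$ are non-degenerate and have distinct values.
\end{itemize}

Let $m$ be the number of these critical points. If $m=0$, then $\{\phi \leq a\}$ is diffeomorphic to $\overline{B}_\rho$ and we are done. Otherwise choose $b<c$ slightly above the lowest critical value in $(a,c)$, and let $\Delta \subset B_\rho$ be the disk in Theorem~\ref{thm:CE}. Lemma~\ref{lem:handle} gives an admissible pair $(\{\phi \leq a\} \cup \Delta, F_1)$ with $F_1$ as close as we like to $F$ on $\{\phi \leq a\}$. Apply Theorem~\ref{thm:CE} to a neighborhood on which $F_1$ satisfies Equation~\eqref{eqn:admissible}. By the maximum principle $\overline{B}_\rho$ is a sublevel set of the resulting function $\psi$. So $\psi$, $a'$, and $F_1$ have the three properties above, with $m-1$ critical points. The process ends after $m$ steps, and the total change in the map on $K$ can be made less than $\varepsilon$.
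\end{proof}

\begin{proposition}\label{prop:boundary}
For any $\varepsilon > 0$ and $s<1$, every admissible pair $(K,F)$ has an $\varepsilon$-extension $(K',F')$ where $\norm{F'} > s$ on $\partial K'$.
\end{proposition}

\begin{proof}
Let $U \Subset \Bb^n$ be an open neighborhood of $K$ on which Equation~\eqref{eqn:admissible} holds. Since $K$ is polynomially convex, there is a polynomial map $h$ with $\norm{h} > 1$ on $\partial U$ and with $\norm{h}$ as small as we like on $K$. So we can assume that $F' = (F,h)$ satisfies $\norm{F'}<1$ and $\norm{F'-F}<\varepsilon$ on $K$. Choose $s' < 1$ larger than both $s$ and $\max_K \norm{F'}$, and let
$$
K' = \{ z \in U : \norm{F'(z)} \leq s'\}.
$$
This is an open and closed subset of the polynomially convex compact set $\overline{\Bb^n} \cap \{\norm{F'} \leq s'\}$, so it is compact and polynomially convex. The pair $(K',F')$ is admissible by Equation~\eqref{eqn:components}, and $\norm{F'}=s'$ on $\partial K'$.
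\end{proof}

\section{An upper bound for the Carath\'eodory metric}

In this section we prove the main step of the construction.

\begin{theorem}\label{thm:upper}
Suppose that $(K,F)$ is an admissible pair where $K$ is a smoothly embedded closed $2n$-dimensional ball, and let $r = \max_K\norm{z}$. For any compact set $L \subset \Int K$ and any $\varepsilon > 0$, there is an $\varepsilon$-extension $(K',F')$ of $(K,F)$ such that: if $g : \Int K' \rightarrow \Db$ is holomorphic, then
\begin{equation}\label{eqn:upper}
\abs{dg_z(v)} \leq \max\left\{ c_{B_r}(z;v), F^*\beta(z;v) \right\} + \varepsilon\norm{v}
\end{equation}
for all $z \in L$ and $v \in \Cb^n$.
\end{theorem}

The proof takes up the whole section. Let $\mu(z;v)$ denote the maximum in Equation~\eqref{eqn:upper} and let $N$ be the number of components of $F$.

We begin by fixing some constants. Choose $\sigma < 1$ so close to $1$ that the ball $W = \sigma\Bb^N$ contains $F(K)$ and
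\begin{equation}\label{eqn:sigma}
c_W(F(z);dF_z(v)) \leq F^*\beta(z;v) + \frac{\varepsilon}{3}\norm{v} \quad \text{for } z \in L.
\end{equation}
Choose $0 < \eta < \varepsilon/2$ with $\sigma^2+4\eta^2 < 1$, and consider the tensor power $h(z) = \eta\,(z/r)^{\otimes d}$. Then $\norm{h(z)} = \eta(\norm{z}/r)^d$, and when $\norm{z}=r$ we have
$$
\norm{dh_z(v)}^2 = \eta^2\left( d\,\frac{\norm{v}^2}{r^2} + d(d-1)\frac{\abs{\langle v,z\rangle}^2}{r^4} \right) \geq \eta^2 d \norm{v}^2.
$$
So we can fix a large $d$, and then $t>0$ with $r+3t<1$, such that
\begin{equation}\label{eqn:shell}
\norm{h} < 2\eta \quad \text{and} \quad \norm{dh} > \beta \quad \text{on } X := \{ r-3t \leq \norm{z} \leq r+3t\}.
\end{equation}
Everything that we attach to $K$ will lie in the shell $X$. Put $R=r+t$.

Fix $a \in K$ with $\norm{a}=r$. Since $K \subset \overline{B}_r$, the boundary of $K$ is strongly convex at $a$. So there is a closed ball $Q$ centered at $a$, of radius less than $t$, such that $K \cap Q$ is convex and $F(Q) \subset W$. Notice that $Q \subset X \cap B_R$.

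\subsection{Sheets and relations}
We first write down countably many pointwise identities which force a function on $K$ to have the form $G(z,F(z))$.

Choose open balls
$$
V \subset \Int Q \setminus \overline{B}_r \quad \text{and} \quad V' \subset B_R \setminus (\overline{B}_r \cup Q),
$$
and a vector $\xi \neq 0$ such that $V+\Cb\xi$ meets $\Int K \cap \Int Q$. Let $A_1,A_2,\dots$ be distinct lines parallel to $\xi$ which meet $V$ and whose union is dense in $V+\Cb\xi$. Let $T_l$ be the open disk $A_l \cap \Int Q$. In each $A_l \cap V$ choose a countable dense set. We call its points \emph{nodes of the first kind}.

Let $\Kb \subset \Cb$ be the countable field generated by $i$ and the coordinates of the points $F(x)$, where $x$ is a node of the first kind. A \emph{sheet} is an affine map $\Phi : \Cb^n \rightarrow \Cb^N$ of the form
$$
\Phi(z) = w + z_1u, \quad \text{where } w,u \in \Kb^N \text{ and } \norm{w}+\norm{u} < \sigma.
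$$
Every sheet maps $\Bb^n$ into $W$. We identify the constant sheets with the points of $W \cap \Kb^N$.

Consider the pairs $(\Phi,w)$ where $\Phi$ is a non-constant sheet, $w$ is a constant sheet, and $\{\Phi=w\}$ meets $V'$. For each such pair the set $\{\Phi=w\}$ is a hyperplane, and we choose a countable dense subset of $\{\Phi=w\} \cap V'$. There are countably many pairs, so these subsets can be chosen to be disjoint. We call their points \emph{nodes of the second kind}.

Given a function $g$ and a function $G_\Phi$ for each sheet $\Phi$, the \emph{relation} at a node $x$ is the equation
\begin{align*}
g(x) &= G_{F(x)}(x) && \text{if $x$ is of the first kind,} \\
G_\Phi(x) &= G_w(x) && \text{if $x$ is of the second kind and belongs to $(\Phi,w)$.}
\end{align*}
List the nodes in a sequence such that the $m$-th node does not lie in any $T_l$ with $l>m$. For $m \in \Nb \cup \{\infty\}$, a \emph{system of order $m$} consists of
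\begin{itemize}
\item a function $g$ on $\Int K \cup \bigcup_{l \leq m} T_l$ which is holomorphic on $\Int K$ and on each of these disks,
\item a function $G_\Phi \in \Oc(B_R)$ for every sheet $\Phi$,
\end{itemize}
all bounded by $1$ in absolute value, which satisfy the relations at the first $m$ nodes.

\begin{lemma}\label{lem:G}
Given a system of infinite order, there exists $G \in \Oc(B_R \times W)$ such that $\abs{G} \leq 1$ and $g(z) = G(z,F(z))$ on $\Int K$.
\end{lemma}

\begin{proof}
For $w \in W \cap \Kb^N$ define $G(z,w) = G_w(z)$. Suppose that $y \in V'$, $y_1 \in \Kb$, and $u \in \Kb^N$ satisfies $0 < 2\norm{u} < \sigma-\norm{w}$. Then $\Phi(z) = w+(z_1-y_1)u$ is a sheet. By the relations of the second kind and continuity,
\begin{equation}\label{eqn:slanted}
G(y+\zeta e_1, w+\zeta u) = G_\Phi(y+\zeta e_1)
\end{equation}
whenever $\zeta \in \Kb$ and $y+\zeta e_1 \in V'$. So the Cauchy estimates for $G_{w+\zeta u}$ and $G_\Phi$ give
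$$
\abs{G(y,w+\zeta u) - G(y,w)} \leq \abs{G_{w+\zeta u}(y) - G_{w+\zeta u}(y+\zeta e_1)} + \abs{G_\Phi(y+\zeta e_1)-G_\Phi(y)} \leq C\abs{\zeta}
$$
for small $\zeta \in \Kb$, uniformly for $y$ in a compact subset of $V'$. If $w \neq w'$ are nearby points of $\Kb^N$ in a fixed compact subset of $W$, then $w'-w=\zeta u$ with $u$ as above and $\zeta$ a rational number comparable to $\norm{w'-w}$. Hence $G$ is locally Lipschitz and extends to a continuous function on $V' \times W$.

This extension is holomorphic in $z$. Fix a point of $V' \times W$ and a small rational $\delta > 0$. By Equation~\eqref{eqn:slanted} and continuity, near this point $G$ is also holomorphic along every line with direction $(e_1,\delta e_k)$, where $1 \leq k \leq N$. These vectors and the vectors $(e_j,0)$ form a basis of $\Cb^{n+N}$. So $G$ is holomorphic on $V' \times W$ by Osgood's lemma.

By Vitali's theorem, for every $w \in W$ the function $G(\cdot,w)$ extends holomorphically to $B_R$ and is bounded by $1$ there. Let $E$ be the set of $z \in B_R$ such that $\partial_z^\alpha G(z,\cdot) \in \Oc(W)$ for every multi-index $\alpha$. Then $V' \subset E$. The Taylor series in $z$ converge uniformly in $w$, so $E$ contains every polydisk in $B_R$ whose center is in $E$. Thus $E=B_R$ and $G \in \Oc(B_R \times W)$.

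Finally, the relations of the first kind say that $g(z) = G(z,F(z))$ on a dense subset of $A_l \cap V$. So this identity holds on each $T_l$. These disks are dense in the non-empty open set $(V+\Cb\xi) \cap \Int K \cap \Int Q$. Since $\Int K$ is connected, the identity holds on all of $\Int K$.
\end{proof}

\begin{lemma}\label{lem:finite}
There exists $m \in \Nb$ such that every system of order $m$ satisfies
$$
\abs{dg_z(v)} \leq \mu(z;v) + \frac{2\varepsilon}{3}\norm{v}
$$
for all $z \in L$ and $v \in \Cb^n$.
\end{lemma}

\begin{proof}
If not, then for each $m$ the estimate fails for some system of order $m$, some point of $L$, and some unit vector. Montel's theorem and a diagonal argument produce a system of infinite order, a point $z \in L$, and a unit vector $v$ with $\abs{dg_z(v)} \geq \mu(z;v)+2\varepsilon/3$. However, Lemma~\ref{lem:G} and Equations~\eqref{eqn:product} and~\eqref{eqn:sigma} imply that $\abs{dg_z(v)} \leq \mu(z;v)+\varepsilon/3$.
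\end{proof}

Fix such an $m$. From now on, a node means one of the first $m$ nodes. Let $\Phi_1,\dots,\Phi_p$ be the distinct sheets which appear in their relations, and let
$$
T = Q \cap (A_1 \cup \dots \cup A_m).
$$

\subsection{Caps and strips}
Next we assign a spherical cap to each of these sheets and connect it to the nodes where the sheet appears. Choose numbers
$$
R < b_0 < b_1 < \dots < b_p < \rho_1 < \dots < \rho_p < r+2t,
$$
and for $1 \leq j \leq p$ define
$$
\Sigma_j = \{\norm{z}=\rho_j,\ \Real z_1 \leq b_j\}, \qquad D_j = \{\norm{z}<\rho_j,\ \Real z_1 < b_j\}.
$$
The caps $\Sigma_j$ are pairwise disjoint and $B_R \subset D_j$.

We say that $(x,j)$ is an \emph{incidence} if $\Phi_j$ appears in the relation at the node $x$. So a node of the first kind belongs to one incidence, and a node of the second kind belongs to two. For each incidence choose a line $\ell_{x,j}$ through $x$ which meets the open set
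$$
Y_j = B_{\rho_1} \cap \{ b_{j-1} < \Real z_1 < b_j\}.
$$
We can assume that these lines and $A_1,\dots,A_m$ are all distinct. Let $I$ be the finite set of points which lie on two or more of them. Every node belongs to $I$.

\begin{lemma}\label{lem:arcs}
For each incidence $(x,j)$ there is a simple polygonal arc $\gamma_{x,j} \subset \ell_{x,j}$ from $x$ to a point of $\Sigma_j \cap \{\Real z_1 < b_j\}$ such that:
\begin{enumerate}
\item apart from its final point, $\gamma_{x,j}$ lies in $D_j$,
\item $\gamma_{x,j}$ is disjoint from $\overline{B}_r$, from $I \setminus \{x\}$, and from $\Sigma_k$ for all $k \neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell = \ell_{x,j}$ and pick $y \in \ell \cap Y_j$. Starting at $y$, follow a real ray in $\ell$ on which $\Real z_1$ is constant until it reaches the sphere of radius $\rho_j$. For a generic $y$ this segment misses $I$. It misses $\overline{B}_r$ and the caps $\Sigma_k$ with $k<j$ because $\Real y_1 > b_{j-1}$, and it misses the caps with $k>j$ because it lies in $\overline{B}_{\rho_j}$.

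The set $\ell \cap B_{\rho_1} \cap \{\Real z_1 < b_j\}$ is open and convex in $\ell$, contains $x$ and $y$, and meets no cap. It stays connected when we remove the compact convex subset $\ell \cap \overline{B}_r$ and the finite set $I \setminus \{x\}$. So we can join $x$ to $y$ by a polygonal path in what remains. The union of this path and the segment contains the desired arc.
\end{proof}

Thicken $\gamma_{x,j}$ to a closed Jordan domain $S_{x,j} \subset \ell_{x,j} \cap X$ which contains the arc in its relative interior $S_{x,j}^\circ$ and still satisfies (2). We call $S_{x,j}$ a \emph{strip}. Two distinct strips can only meet at a common node. Likewise $S_{x,j} \cap T$ equals $\{x\}$ when $x$ is of the first kind, and is empty otherwise.

Now cover each $\Sigma_j$ by finitely many small open balls, and let $O_j$ be their union. We can assume that the sets $\overline{O}_j$ are pairwise disjoint and contained in $X \setminus \overline{B}_R$, and that $\overline{O}_j$ misses every strip $S_{x,k}$ with $k \neq j$.

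\subsection{Grids}
Adding the sets $O_j$ to $K$ would destroy polynomial convexity, so we replace them by finite unions of disks.

For each ball $B$ in the covers above, fix a system of complex linear coordinates on $\Cb^n$. Choose them generically, so that no two coordinate directions, in the same system or in different ones, are parallel, and none is parallel to $\xi$ or to a line $\ell_{x,j}$. Choose a countable dense subset $Z$ of $O_1 \cup \dots \cup O_p$ which also contains a dense subset of each $S^\circ_{x,j} \cap O_j$. Write $Z$ as an increasing union of finite sets $Z_\nu$.

Let $Z_\nu^B$ be the product of the $n$ coordinate projections of $Z_\nu$, in the coordinates associated to $B$. This is a finite set containing $Z_\nu$. Let $\Gamma_\nu^B$ be the intersection of $\overline{B}$ with the union of the lines which pass through a point of $Z^B_\nu$ in one of the coordinate directions associated to $B$. Then define
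$$
C_\nu = T \cup \bigcup_{(x,j)} S_{x,j} \cup \bigcup_B \Gamma_\nu^B \subset X.
$$

\begin{lemma}\label{lem:grid}
There exists $\nu$ such that: if $g$ is holomorphic near $K \cup C_\nu$ and $\abs{g} \leq 1$, then Equation~\eqref{eqn:upper} holds for all $z \in L$ and $v \in \Cb^n$.
\end{lemma}

\begin{proof}
Suppose for a contradiction that for each $\nu$ there is a function $g_\nu$ violating the conclusion. After passing to a subsequence, $g_\nu$ converges locally uniformly on $\Int K$, on $T_1,\dots,T_m$, on each $S_{x,j}^\circ$, and on each of the countably many open disks which make up the sets $B \cap \bigcup_\nu \Gamma^B_\nu$. Call the limit $g$. By compactness, there are $z \in L$ and a unit vector $v$ with
\begin{equation}\label{eqn:violation}
\abs{dg_z(v)} \geq \mu(z;v)+\varepsilon.
\end{equation}
We will complete $g$ to a system of order $m$.

Fix one of the balls $B$, work in its coordinates, and let $Z^B = \bigcup_\nu Z^B_\nu$. This is a product set which is dense in $B$. Two points of $Z^B$ in a polydisk $P \Subset B$ can be joined by changing one coordinate at a time without leaving $Z^B \cap P$. So by the Cauchy estimates on the disks of the grid, $g$ is Lipschitz on $Z^B \cap P$. Hence $g|_{Z^B \cap B}$ extends to a continuous function $u_B$ on $B$. On each open disk of the grid, $u_B$ and $g$ agree on a dense set and hence everywhere. So $u_B$ is holomorphic along a dense set of lines in each coordinate direction. By continuity it is holomorphic along all of them, and thus $u_B \in \Oc(B)$.

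Each $u_B$ equals $g$ on $Z \cap B$. So these functions agree on overlaps and define $u_j \in \Oc(O_j)$ with $\abs{u_j} \leq 1$. By the choice of $Z$, we also have $u_j=g$ on $S^\circ_{x,j} \cap O_j$. Let $G_{\Phi_j} \in \Oc(D_j)$ be the extension of $u_j$ given by Lemma~\ref{lem:hartogs}.

Now fix an incidence $(x,j)$. The arc $\gamma_{x,j}$, with its final point removed, lies in one component of $S^\circ_{x,j} \cap D_j$. Both $g$ and $G_{\Phi_j}$ are holomorphic on this component, and they agree near the final point of the arc. Therefore
$$
G_{\Phi_j}(x) = g(x).
$$
At a node of the first kind this is the required relation. At a node of the second kind, the two incidences together give the required relation. Setting $G_\Phi=0$ for all other sheets, we obtain a system of order $m$. Then Equation~\eqref{eqn:violation} contradicts Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
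Fix $\nu$ as in Lemma~\ref{lem:grid}. Let $\Lc$ be the union of the finitely many lines used to define $C_\nu$, and let $C = C_\nu \cup (K \cap \Lc)$.

We claim that $\ell \setminus C$ is connected for each line $\ell \subset \Lc$. Since $K$ is polynomially convex, $\ell \setminus K$ is connected. Each line was used only once in the construction, and the pieces lying in other lines meet $\ell$ in a finite set, which we can ignore. If $\ell$ carries a strip or a disk of a grid, then what remains of $C \cap \ell$ is the disjoint union of $K \cap \ell$ and that piece, and this does not separate $\ell$. If $\ell = A_l$, then what remains is $(K \cap \ell) \cup (Q \cap \ell)$. Neither of these two sets separates $\ell$ and their intersection is convex. So by Janiszewski's theorem their union does not separate $\ell$. This proves the claim, and Lemma~\ref{lem:lines} shows that $K \cup C = K \cup C_\nu$ is polynomially convex.

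Let $E_0 = K \cup T$. For $1 \leq j \leq p$, let $E_j$ be the union of the strips $S_{x,j}$ and the grids in $\overline{O}_j$. These are compact sets which meet one another only at nodes. Define $\varphi : K \cup C \rightarrow W$ by
$$
\varphi = F \ \text{ on } E_0 \quad \text{and} \quad \varphi = \Phi_j \ \text{ on } E_j.
$$
By the definition of the nodes, the two values prescribed at a node are equal. Near a node, $C$ consists of two disks in distinct lines, so there $\varphi$ is the restriction of a holomorphic map defined on an open set in $\Cb^n$. Use this map on any other lines of $\Lc$ through the node, and use $F$ or $\Phi_j$ near all other points of $C$. This extends $\varphi$ holomorphically to a neighborhood of $C$ in $\Lc$, with $\varphi=F$ near $K \cap \Lc$.

By Lemma~\ref{lem:lines}, there is a polynomial map $P$ which approximates $F$ on a neighborhood of $K$ and $\varphi$ on $C$. So we can assume that $\norm{P}<\sigma$ on $K \cup C$, and that $\norm{P-F} < \varepsilon/2$ and $P^*\beta > \beta$ on $K$. Let
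$$
F' = (P,h).
$$
Then $\norm{F'}^2 < \sigma^2+4\eta^2 < 1$ on $K \cup C_\nu$. Since $\norm{h} \leq \eta$ on $K$, we also have $\norm{F'-F} < \varepsilon$ on $K$. By Equation~\eqref{eqn:components}, the inequality $(F')^*\beta > \beta$ holds on $K$ by the choice of $P$, and on $C_\nu \subset X$ by Equation~\eqref{eqn:shell}. So $(K \cup C_\nu,F')$ is admissible.

Finally, let $K'$ be a small polynomially convex compact neighborhood of $K \cup C_\nu$. Then $(K',F')$ is an $\varepsilon$-extension of $(K,F)$ by Observation~\ref{obs:open}, and Lemma~\ref{lem:grid} gives Equation~\eqref{eqn:upper}. \qed

\section{Proof of Theorem~\ref{thm:approx}}

Suppose that $K$, $F_0$, and $\varepsilon$ are as in the statement. By the Oka--Weil theorem on a neighborhood of $K$, we can assume that $F_0$ is a polynomial map. Then $(K_0,F_0)$ is admissible, where $K_0=K$. We can also assume that $\varepsilon < 1-\max_K\norm{F_0}$. Let $\varepsilon_j = 2^{-j}\varepsilon/4$.

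Given $(K_{j-1},F_{j-1})$, take three successive $\varepsilon_j$-extensions as follows.
\begin{enumerate}
\item Use Proposition~\ref{prop:ball} to obtain $(K_j',F_j')$, where $K_j'$ is a smoothly embedded closed ball and $r_j := \max_{K_j'}\norm{z} > 1-1/j$.
\item Apply Theorem~\ref{thm:upper} to $(K_j',F_j')$ with $L=K_{j-1}$.
\item Use Proposition~\ref{prop:boundary} to obtain $(K_j,F_j)$, where $\norm{F_j} > 1-1/j$ on $\partial K_j$.
\end{enumerate}
Define
$$
\Omega = \bigcup_{j \geq 0} K_j = \bigcup_{j \geq 1} \Int K_j' \subset \Bb^n.
$$
This domain is exhausted by polynomially convex compact sets, so it is pseudoconvex and Runge. By the disk theorem~\cite{P1960}, each $K'_{j+1} \setminus \Int K'_j$ is diffeomorphic to $S^{2n-1} \times [0,1]$. Hence $\Omega$ is diffeomorphic to $\Rb^{2n}$.

On $K_{j-1}$ we have $\norm{F_j-F_{j-1}} < 3\varepsilon_j$ and $\norm{F_j'-F_{j-1}} < \varepsilon_j$. So $F_j$ and $F_j'$ converge locally uniformly, and therefore with their derivatives, to the same holomorphic map $F : \Omega \rightarrow \ell^2$. Further, $\norm{F-F_0} < \varepsilon$ on $K$. Since $\norm{F} \leq 1$ on $\Omega$ and $\norm{F}<1$ on $K$, the maximum principle implies that $F(\Omega) \subset \Bb^\infty$. Passing to the limit in Equation~\eqref{eqn:admissible} gives
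\begin{equation}\label{eqn:expanding}
F^*\beta \geq \beta \quad \text{on } \Omega.
\end{equation}
In particular, $F$ is an immersion.

\begin{lemma}
$F^*\beta$ is a complete real analytic K\"ahler metric on $\Omega$.
\end{lemma}

\begin{proof}
The function $\langle F(z),F(\bar w)\rangle$ is holomorphic in $(z,w)$. So $-\log(1-\norm{F}^2)$ is real analytic. Its Levi form is $(F^*\beta)^2$, which is positive definite by Equation~\eqref{eqn:expanding}.

From the formula for $\beta$, the length of a path in $\Omega$ from $z_0$ to $z$ is at least
$$
\tanh^{-1}\norm{F(z)} - \tanh^{-1}\norm{F(z_0)}.
$$
A path which leaves every compact subset of $\Omega$ meets $\partial K_j$ for all large $j$, and on $\partial K_j$ we have
$$
\norm{F} \geq 1-\frac{1}{j} - 3\sum_{k>j}\varepsilon_k.
$$
The right side tends to $1$. So every such path has infinite length.
\end{proof}

\begin{lemma}
$c_\Omega = F^*\beta$.
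\end{lemma}

\begin{proof}
Let $\pi_N : \ell^2 \rightarrow \Cb^N$ be the coordinate projection. Then $\pi_N \circ F$ maps $\Omega$ into $\Bb^N$, and so $c_\Omega \geq (\pi_N \circ F)^*\beta$. Letting $N \rightarrow \infty$ gives $c_\Omega \geq F^*\beta$.

For the other inequality, fix a holomorphic function $g : \Omega \rightarrow \Db$, a point $z \in \Omega$, and $v \in \Cb^n$. If $j$ is large, then $z \in K_{j-1}$ and step (2) implies that
$$
\abs{dg_z(v)} \leq \max\left\{ c_{B_{r_j}}(z;v), (F_j')^*\beta(z;v)\right\} + \varepsilon_j\norm{v}.
$$
Since $r_j \rightarrow 1$, we can let $j \rightarrow \infty$ and use Equation~\eqref{eqn:expanding} to obtain
\begin{equation*}
\abs{dg_z(v)} \leq \max\left\{\beta(z;v), F^*\beta(z;v)\right\} = F^*\beta(z;v). \qedhere
\end{equation*}
\end{proof}

These two lemmas establish (3), and Theorem~\ref{thm:approx} follows.

\section{Proof of Theorem~\ref{thm:main}}

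Suppose that $0<\rho<1$ and let $K = \overline{B}_\rho$. Choose $1 < \lambda < 1/\rho$, and then $\delta > 0$ so small that
$$
F_0(z) = (\lambda z, \delta z_1^2)
$$
maps $K$ into $\Bb^{n+1}$. By Equation~\eqref{eqn:components}, we have $F_0^*\beta \geq c_{B_{1/\lambda}} > \beta$ on $K$. So Theorem~\ref{thm:approx} applies.

The metric $F_0^*\beta$ has potential
$$
-\log\left(1-\norm{F_0}^2\right) = \lambda^2\norm{z}^2 + \frac{\lambda^4}{2}\norm{z}^4 + \delta^2\abs{z_1}^4 + O\left(\norm{z}^6\right).
$$
So at the origin its metric tensor is $\lambda^2\norm{v}^2$ and its Ricci tensor is
$$
-(n+1)\lambda^2\norm{v}^2 - 4\delta^2\lambda^{-2}\abs{v_1}^2.
$$
Since $n \geq 2$, these two forms are not proportional.

Let $\Omega$ and $F$ be given by Theorem~\ref{thm:approx}. Then $B_\rho \subset \Omega \subset B_1$, and parts (1) and (2) of Theorem~\ref{thm:main} hold. By the Cauchy estimates on $B_\rho$, the metric and Ricci tensors of $c_\Omega = F^*\beta$ at the origin converge to those of $F_0^*\beta$ as $\varepsilon \rightarrow 0$. So when $\varepsilon$ is small, $c_\Omega$ is not Einstein, which is part (3).

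Biholomorphisms preserve the Carath\'eodory metric and the metric of the ball is Einstein. Hence $\Omega$ is not biholomorphic to the ball. Since $\Omega$ is simply connected, it is not covered by the ball either. \qed

\end{document}
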